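# A short proof of the Composition–Diamond lemma for Lie algebras over a polynomial ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Composition–Diamond lemma of Bokut, Chen and Chen for the free Lie algebra over $k[Y]$. The original proof rewrites bracketed expressions into normal form by a long double induction. We replace this rewriting by a dimension count, based on the fact that every nonempty word is a rotation of a power of a Lyndon word.

## 1. Known results and what is new

Shirshov [10] proved the Composition–Diamond lemma for Lie algebras over a field. Mikhalev and Zolotykh [7] proved it for associative algebras over $k[Y]$. Bokut, Chen and Chen [3, Theorem 3.12] proved it for Lie algebras over $k[Y]$, and this is the theorem treated here.

Over a field there is a shortcut, because a Lie Gröbner–Shirshov basis is also an associative one ([4]; see also [2]). Over $k[Y]$ this fails. It would make every Lie algebra embed in its enveloping algebra, contrary to examples of Shirshov [10] and Cartier [5].

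The only proof over $k[Y]$ that I know is the original one; I was not able to search the literature. It quotes three bracketing lemmas, introduces "quasi-normal words", and proves five further lemmas, [3, 3.7–3.11]. Its core, Lemma 3.8, is a double induction with repeated Jacobi rewriting and five three-way case distinctions.

**What is new is the proof**, which has two ingredients.

1. We filter the ideal using *all* Lie expressions in a relation, weighting each expression before the relation is substituted into it. Compatibility with substitution and independence of bracketing then follow directly from the definition.
2. We find by counting a basis of these expressions that is adapted to the weight (Lemma 3). Its members evaluate to normal words and their iterated brackets of multiplication-composition type.

Quasi-normal words and Lemmas 3.8–3.10 of [3] are no longer needed. We use no result of [3], and quote only the textbook facts (L1)–(L3) below.

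The filtration is modelled on Bergman's resolvability relative to an order [1]. The case division in Step 2 and the final division argument are standard. They also appear in [3], as do the two identities used for compositions that need no checking. The merging argument in Lemma 2 is the familiar one for Lyndon factorizations.

## 2. Setting and statement

Let $k$ be a field. Spans and linear combinations are always over $k$. Let $X$ be a well-ordered set and $X^*$ the free monoid on $X$. Let $[Y]$ be the free commutative monoid on a set $Y$, with any well-order compatible with multiplication ([3] uses deg-lex). The letters $\beta,\gamma,\lambda$ denote elements of $[Y]$.

### Lyndon words

On $X^*$, let $<$ be the lexicographic order in which a proper prefix of a word is *greater* than the word. The order $\prec$ compares words first by length and then by $<$. A nonempty word $v$ is *Lyndon* if $pq>qp$ whenever $v=pq$ with $p,q\ne1$.

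The following facts are in [6, Chapter 5] and [8], where the opposite order is used.

* **(L1)** A nonempty word is Lyndon if and only if it is greater than each of its nonempty proper suffixes. If $p>q$ are Lyndon, then $pq$ is Lyndon.
* **(L2)** Every word is uniquely a product of Lyndon words $c_1\le\dots\le c_n$. Every nonempty word is a rotation of a power of a Lyndon word.
* **(L3)** If $v=pq$ is Lyndon and $q$ is its longest proper Lyndon suffix, then $p$ is Lyndon. Define $[v]=[[p],[q]]$, with $[x]=x$ for letters. The elements $[v]$ form a basis of $\mathrm{Lie}_k(X)\subset k\langle X\rangle$, and $[v]-v$ is a combination of words $\prec v$.

**Lemma 1.**

(a) *If $pq$ and $qr$ are Lyndon and $q\neq1$, then $pqr$ is Lyndon.*

(b) *If $u,v$ are Lyndon, every occurrence of $u$ in a power of $v$ lies within one copy of $v$.*

*Proof.* (a) Assume $p\ne1$. If $e$ is a nonempty proper suffix of $pq$, then $e<pq$. Since $e$ is shorter, this inequality is decided by a differing letter, so $er<pqr$. In particular $qr<pqr$. The other nonempty proper suffixes of $pqr$ are proper suffixes of $qr$, so they are $<qr<pqr$.

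(b) Otherwise $u=pv^jq$, with $p$ a nonempty suffix and $q$ a nonempty prefix of $v$. Then $u<p\le v\le q<u$, a contradiction. ∎

### Bracketings

Let $v=v_1\cdots v_n$, where $v$ and all the $v_i$ are Lyndon. A *Lyndon bracketing* of this factorization is a Lie bracketing of new symbols $z_1,\dots,z_n$, in this order, such that $v_i\cdots v_j$ is Lyndon whenever $z_i,\dots,z_j$ form a sub-bracket.

**Lemma 2.** *A Lyndon bracketing exists. Each one expands as $z_1\cdots z_n$ plus a combination of permuted words $z_{\sigma(1)}\cdots z_{\sigma(n)}$ with $v_{\sigma(1)}\cdots v_{\sigma(n)}\prec v$.*

*Proof.* If $n>1$, uniqueness in (L2) gives an $i$ with $v_i>v_{i+1}$. Bracket these two factors, merge them into one Lyndon word by (L1), and repeat. The expansion follows by induction on $n$: if the two halves of the outer bracket correspond to the words $p$ and $q$, then $qp\prec pq=v$. ∎

We apply this with one or two distinguished factors. All other factors are single letters, which we substitute for their symbols.

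Let $u$ and $v=aub$ be Lyndon. We recall Shirshov's *special bracketing* [9] and check that it is a Lyndon bracketing with distinguished factor $u$.

The smallest sub-bracket of $[v]$ covering this occurrence of $u$ begins with that occurrence. This is clear if $u$ is a letter. Otherwise the sub-bracket is $[[p],[q]]$, and $u$ consists of a nonempty suffix $p'$ of $p$ followed by a nonempty prefix of $q$. By Lemma 1(a), $p'q$ is Lyndon, so maximality of $q$ forces $p'=p$.

Write this sub-bracket as $[uc]$, factor $c=c_1\cdots c_n$ as in (L2), and replace $[uc]$ inside $[v]$ by
$$[\dots[[z,[c_1]],[c_2]],\dots,[c_n]],$$
where $z$ is a new letter. Denote the result by $[azb]_u$. Since
$$uc_1\cdots c_{i-1}>uc>c_n\ge c_i\qquad(1\le i\le n),$$
(L1) shows successively that all the words $uc_1\cdots c_i$ are Lyndon. So we have a Lyndon bracketing, and Lemma 2 gives
$$[azb]_u=azb+\text{a combination of words }a'zb'\text{ with }a'ub'\prec aub. \tag{1}$$

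### The theorem

Put
$$L=\mathrm{Lie}_{k[Y]}(X)=k[Y]\otimes \mathrm{Lie}_k(X)\subset k[Y]\langle X\rangle .$$
A *monomial* is a product $w=w^Yw^X$ with $w^Y\in[Y]$ and $w^X\in X^*$. Extend $\prec$ to monomials by comparing $X$-parts first and then $Y$-parts. This is a well-order, and multiplication by monomials preserves strict inequalities.

Write $\bar f$ for the greatest monomial of $f\ne0$, and call $f$ *monic* if its coefficient is $1$. By (L3), for monic $f\in L$ the word $\bar f^X$ is Lyndon, and
$$f=\bar f^Y[\bar f^X]+f_0,\qquad f_0\in\operatorname{span}\{\gamma[t]:\ t\text{ Lyndon},\ \gamma t\prec\bar f\}. \tag{2}$$
If $a\bar f^Xb$ is Lyndon, let $[afb]$ be the result of substituting $f$ for $z$ in $[azb]_{\bar f^X}$. By (1), it is monic with leading monomial $a\bar fb$.

Let $S\subset L$ be a set of monic elements, and let $\mathrm{Id}(S)$ be the $k[Y]$-ideal of $L$ that it generates. Call the elements $\beta[asb]$, with $s\in S$, *normal*.

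For $f,g\in S$, possibly equal, put
$$\lambda=\operatorname{lcm}(\bar f^Y,\bar g^Y),\qquad \beta_1=\lambda/\bar f^Y,\qquad \beta_2=\lambda/\bar g^Y .$$
The *compositions* of [3], each attached to a monomial $w$, are as follows.

| Type | Condition | Composition | $w$ |
|---|---|---|---|
| inclusion | $\bar f^X=a\bar g^Xb$ | $\beta_1f-\beta_2[agb]$ | $\lambda\bar f^X$ |
| intersection | $\bar f^X=ac$, $\bar g^X=cb$, with $a,b,c\ne1$ | $\beta_1[fb]-\beta_2[ag]$ | $\lambda acb$ |
| external | $\gcd(\bar f^Y,\bar g^Y)\ne1$, and $v=a\bar f^Xb\bar g^Xc$ is Lyndon | $\beta_1[afb\bar g^Xc]-\beta_2[a\bar f^Xbgc]$ | $\lambda v$ |
| multiplication | $\bar f^Y\neq1$, and $v=a\bar f^Xb$ is Lyndon | $[[v],[afb]]$ | $\bar f^Yv^2$ |

The set $S$ is a *Gröbner–Shirshov basis* if each composition is a combination of normal elements whose leading monomials are $\prec w$.

**Theorem** (Bokut–Chen–Chen). *The following are equivalent.*

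(i) *$S$ is a Gröbner–Shirshov basis.*

(ii) *Every nonzero $h\in\mathrm{Id}(S)$ has $\bar h=\beta a\bar sb$ for some $s\in S$, $\beta\in[Y]$ and $a,b\in X^*$, with $a\bar s^Xb$ Lyndon.*

(iii) *The set*
$$\mathrm{Irr}(S)=\{\gamma[v]:\ v\text{ Lyndon},\ \gamma v\text{ not of the form }\beta a\bar sb\text{ with }s\in S\}$$
*is a $k$-basis of $L/\mathrm{Id}(S)$.*

## 3. Lie polynomials linear in one letter

Let $M\subset k\langle X,z\rangle$ be the span of the Lie monomials that contain $z$ exactly once. Each $P\in M$ is a combination of words $czd$ with $c,d\in X^*$. Write $P(h)$ for the result of substituting $h$ for $z$. It lies in $L$ if $h\in L$, and in $M$ if $h\in M$.

For a monomial $w$, the *$w$-weight* of the word $czd$ is the monomial $cwd$. Let $\operatorname{wt}_wP$ be the greatest $w$-weight of a word occurring in $P$. We regard the weight of $0$ as smaller than every monomial.

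Weight ignores any cancellation caused by substitution. For example, $[z,[u]]$ has $u$-weight $u^2$, although it vanishes at $z=[u]$.

**Lemma 3.** *Fix a Lyndon word $u$. For $m\geq0$ and $a,b\in X^*$ with $v=aub$ Lyndon, put*
$$E_{a,b,m}=[\dots[[azb]_u,\underbrace{[v]],\dots,[v]}_{m}].$$
*These elements form a basis of $M$. The expansion of $P\in M$ in this basis involves only elements with $v^{m+1}\preceq\operatorname{wt}_uP$.*

*Proof.* **Independence.** Order the words $czd$ by $u$-weight. In case of a tie, the word with $z$ further to the left is greater. This is a total order, preserved by multiplication on either side by words in $X$.

The leading word of $E_{a,b,m}$ is $azbv^m$, of weight $v^{m+1}$. For $m=0$ this is (1). If it holds for $m$, the associative products $E_{a,b,m}\cdot[v]$ and $[v]\cdot E_{a,b,m}$ have leading words $azbv^{m+1}$ and $vazbv^m$. These have the same weight, and the first wins the tie.

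The word $azbv^m$ determines $a$ and $v^{m+1}$. By (L2) it therefore determines $v$ and $m$, and hence $b$. So the elements $E_{a,b,m}$ have distinct leading words and are linearly independent. In any combination of them the greatest leading word survives, so the weight bound will follow once we know that they span $M$.

**Spanning.** By anticommutativity and the Jacobi identity, $M$ is spanned by the elements $[\dots[z,x_1],\dots,x_n]$, one for each word $x_1\cdots x_n\in X^*$. Thus the component of $M$ of a given multidegree in $X$ has dimension at most the number of words of that multidegree, which is finite.

The element $E_{a,b,m}$ is homogeneous, with the multidegree of the word $bv^ma$. It therefore suffices to show that *every word $c\in X^*$ has the form $bv^ma$ with $v=aub$ Lyndon*. Each component then contains at least as many of our independent elements as its dimension.

By (L2), $uc$ is a rotation of $v^{m+1}$ for some Lyndon word $v$ and some $m\ge0$. Hence $uc$ occurs in the periodic word $vvv\cdots$. By Lemma 1(b), its prefix $u$ lies within one copy $v=aub$. Reading $(m+1)|v|$ letters from the start of this $u$ gives $uc=ubv^ma$. Thus $c=bv^ma$. ∎

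## 4. Proof of the theorem

### The filtration

The ideal $\mathrm{Id}(S)$ is spanned by the elements $\beta P(s)$ with $\beta\in[Y]$, $P\in M$ and $s\in S$. For a monomial $w$, define
$$I_{\preceq w}=\operatorname{span}\{\beta P(s):\ \beta\operatorname{wt}_{\bar s}P\preceq w\},\qquad
I_{\prec w}=\operatorname{span}\{\beta P(s):\ \beta\operatorname{wt}_{\bar s}P\prec w\}.$$
These spaces have three elementary properties.

**(F1)** *Elements of $I_{\prec w}$ contain only monomials $\prec w$. Every normal element with leading monomial $\prec w$ lies in $I_{\prec w}$.*

Indeed, all monomials of $P(s)$ are $\preceq\operatorname{wt}_{\bar s}P$. The second assertion follows from (1).

**(F2)** *If $h\in I_{\prec w}$ and $0\ne Q\in M$, then $\beta Q(h)\in I_{\prec w'}$, where $w'=\beta\operatorname{wt}_wQ$. In particular, $\beta I_{\prec w}\subset I_{\prec\beta w}$.*

It suffices to take $h=\gamma P(s)$ with $\gamma\operatorname{wt}_{\bar s}P\prec w$. Each word of $Q(P)$ has the form $cazbd$, where $czd$ occurs in $Q$ and $azb$ occurs in $P$. For such a word, $\beta\gamma ca\bar sbd\prec\beta cwd\preceq w'$.

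**(F3)** *Let $s\in S$ and $u=\bar s^X$, and let $aub$ be Lyndon. If $P\in M$ equals $azb$ plus words of smaller $u$-weight, then $\beta P(s)\equiv\beta[asb]$ modulo $I_{\prec\beta a\bar sb}$.*

Indeed, by (1), the difference $P-[azb]_u$ has $u$-weight $\prec aub$.

### (i) implies (ii)

By (i) and (F1), each composition attached to a monomial $w$ lies in $I_{\prec w}$. Now let $w$ be any monomial.

**Step 1. Modulo $I_{\prec w}$, the space $I_{\preceq w}$ is spanned by the normal elements with leading monomial $w$.**

Apply Lemma 3 with $u=\bar s^X$, for each $s\in S$. It shows that $I_{\preceq w}$ is spanned by elements $\beta E_{a,b,m}(s)$ with $\beta\bar s^Yv^{m+1}\preceq w$, where $v=aub$. Those with $m=0$ are normal, and they lie in $I_{\prec w}$ unless their leading monomial is $w$. By (F2), it remains to prove
$$E_{a,b,m}(s)\in I_{\prec\bar s^Yv^{m+1}}\qquad(m\ge1). \tag{3}$$

Let $m=1$. If $\bar s^Y\ne1$, then $E_{a,b,1}(s)=[[asb],[v]]$ is the negative of a multiplication composition, so (3) holds.

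If $\bar s^Y=1$, then (2) gives $[asb]=[v]+r$, where $r$ is a combination of elements $\gamma[t]$ with $\gamma t\prec v$. Hence
$$E_{a,b,1}(s)=[[asb],[asb]-r]=-[[asb],r].$$
This lies in $I_{\prec v^2}$, because
$$\gamma\operatorname{wt}_u[[azb]_u,[t]]\preceq\max(\gamma vt,\gamma tv)\prec v^2 .$$

Finally, (F2) with $Q=[z,[v]]$ carries (3) from $m$ to $m+1$.

**Step 2. Any two normal elements with leading monomial $w$ are congruent modulo $I_{\prec w}$.**

Let the elements be $N_1=\beta_1[a_1fb_1]$ and $N_2=\beta_2[a_2gb_2]$. Put $u=\bar f^X$, $u'=\bar g^X$ and $\lambda=\operatorname{lcm}(\bar f^Y,\bar g^Y)$. Both $\beta_1$ and $\beta_2$ are divisible by $w^Y/\lambda$. By (F2) we may remove this factor and assume $w^Y=\lambda$.

The two elements mark occurrences of $u$ and $u'$ in the Lyndon word $w^X$. There are two cases.

*The occurrences share a position.* Their union is a Lyndon word $t$, because either one contains the other or Lemma 1(a) applies. Write $w^X=atb$, $a_i=aa_i'$ and $b_i=b_i'b$. Then
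$$C=\beta_1[a_1'fb_1']-\beta_2[a_2'gb_2']$$
is, up to sign, an inclusion or intersection composition attached to $\lambda t$. Put $Q=[azb]_t$. By (F2), $Q(C)\in I_{\prec w}$.

By (1), $Q([a_1'zb_1']_u)$ equals $a_1zb_1$ plus words of smaller $u$-weight. The corresponding statement holds for $g$. So (F3) gives
$$N_1-N_2\equiv Q(C)\equiv0\pmod{I_{\prec w}}.$$

*The occurrences are disjoint.* By symmetry, assume $w^X=aubu'c$. If $\gcd(\bar f^Y,\bar g^Y)\ne1$, then $N_1-N_2$ is an external composition attached to $w$, and we are done.

Otherwise $\beta_1=\bar g^Y$, $\beta_2=\bar f^Y$ and $w=a\bar fb\bar gc$. Lemma 2 gives a Lie monomial $B(z,z')$ equal to $azbz'c$ plus words that become $\prec w$ on putting $z=\bar f$ and $z'=\bar g$. Expand $B(f,g)$ in two ways using (2):
$$\beta_1B(f,[u'])+B(f,g_0)=\beta_2B([u],g)+B(f_0,g). \tag{4}$$

The element $B(f,g_0)$ is a combination of elements $\gamma B(f,[t])$ with $\gamma t\prec\bar g$. For these, $\gamma\operatorname{wt}_{\bar f}B(z,[t])\prec w$. Hence $B(f,g_0)\in I_{\prec w}$.

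Also, $B(z,[u'])$ equals $azbu'c$ plus words of smaller $u$-weight. By (F3), the left side of (4) is therefore congruent to $N_1$. In the same way, the right side is congruent to $N_2$. This completes Step 2.

**Conclusion.** Let $0\ne h\in\mathrm{Id}(S)$, and take the least $w$ with $h\in I_{\preceq w}$. Since linear combinations are finite, minimality gives $h\notin I_{\prec w}$. By Steps 1 and 2,
$$h=\alpha\beta[asb]+h',\qquad 0\ne\alpha\in k,\quad \beta a\bar sb=w,\quad h'\in I_{\prec w}.$$
By (F1), $\bar h=w=\beta a\bar sb$. This proves (ii).

### The remaining implications

The leading monomial of any nonzero $h\in L$ is the leading monomial of either a normal element or an element of $\mathrm{Irr}(S)$. Subtract a scalar multiple of that element and repeat. Since $\prec$ is a well-order, we obtain
$$h=h_1+h_2, \tag{5}$$
where $h_1$ is a combination of normal elements with leading monomials $\preceq\bar h$, and $h_2\in\operatorname{span}\mathrm{Irr}(S)$.

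**(ii) implies (iii).** By (5), $\mathrm{Irr}(S)$ spans $L/\mathrm{Id}(S)$. A nontrivial combination of its elements has a leading monomial that is not of the form $\beta a\bar sb$. By (ii), such a combination is not in $\mathrm{Id}(S)$.

**(iii) implies (i).** Let $h$ be a nonzero composition attached to $w$. It lies in $\mathrm{Id}(S)$. It is the difference of two monic elements of $k[Y]\langle X\rangle$ with leading monomial $w$, so $\bar h\prec w$. In (5) we have $h_2=h-h_1\in\mathrm{Id}(S)$, so $h_2=0$ by (iii). Thus $h=h_1$ has the required form. ∎

## 5. Two by-products

The same proof gives slightly more than the stated theorem.

1. To verify that $S$ is a Gröbner–Shirshov basis, it suffices to show that each composition lies in the corresponding space $I_{\prec w}$. It need not be expressed through normal elements.
2. The special bracketings $[azb]_u$ may be replaced by arbitrary Lyndon bracketings, since we used only their homogeneity and property (1).
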